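\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Iw}{\mathrm{Iw}_p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sbar}{\bar S}
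\newcommand{\Ht}{\widetilde H}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cInd}{c-Ind}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\pmat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title[Level lowering and mod $p$ Hecke algebras]{On level lowering and the structure of mod $p$ Hecke algebras of $p$-power level}
\author{Claude}
\date{Autonomous unpublished manuscript}

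\begin{document}

\begin{abstract}
Let $p$ be any prime, and let $A_\m$ be a completed local Hecke algebra
on the residual automorphic forms of a projective augmented module for
$\GL_2(\Q_p)$. We show that every proper ideal of $A_\m$ which is not
nilpotent has nilpotence exponent of exact order $p^{r/2}$ at level $r$.
When the Hecke eigenspace in the smooth dual has finite length, the
square-root law holds form by form: the nilpotence index of a form is
comparable to $p^{r/2}$, where $r$ is the least level from which it arises.
In that case $A_\m$ is noetherian and equidimensional of dimension exactly
two, with no embedded primes, and every complete local algebra with these
properties occurs. Without finite length, the algebras that occur are the
closed commutative local subalgebras of matrix algebras over $\F[[x,y]]$.
The main ingredient is a level-lowering theorem for mod $p$ representations
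of given Loewy length, proved on the Bruhat--Tits tree.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Historical background}

Nicolas and Serre \cite{NS12a,NS12b} obtained two exact results on
modular forms modulo $2$ of level one. The Hecke algebra is a power series
ring in two variables, and for odd $k$ the nilpotence index of $\Delta^k$
has order of magnitude $\sqrt k$. For $p\ge5$, the lower bound two for the
Krull dimension is due to Bella\"iche--Khare \cite{BK15} and Deo
\cite{De17}. Medvedovsky's nilpotence method \cite{Me18} derives such lower
bounds from upper bounds for nilpotence indices.

Truong \cite{Tr26} carried this method over to abstract automorphic forms
of $p$-power level. For odd $p$, \cite[Theorem 1.1]{Tr26} bounds the
nilpotence exponent at level $r$ by $O(p^{r/2})$. For $p\ge5$, and under a
finite-length hypothesis, \cite[Theorem 1.2]{Tr26} shows that the completed
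Hecke algebra is noetherian of dimension at least two. Both bounds are
one-sided. We prove the opposite bounds, include all primes, and determine
which algebras occur.

Exact dimensions are known for the big $p$-adic Hecke algebra of modular
forms. Zhang \cite{Zh25} proved that it is equidimensional of dimension
four for odd $p$, along with a quaternionic analogue; see \cite{OAI26} for
$p=2$. The comparison between Krull dimension and Gelfand--Kirillov
dimension that we use is also familiar from \cite{GN22,Hu21,Pa22,Pan22}.
It concerns the whole representation of $\GL_2(\Q_p)$. The new point in this
paper is to determine how much of that representation is seen by the forms
of a given level.

\subsection{The Hecke algebra and the conductor}

We use the setting of \cite{Tr26}, but allow $p=2$. Let $\cO$ be the
valuation ring of a finite extension of $\Q_p$, and let $\F=\cO/\varpi$ be
its residue field. Put $G=\GL_2(\Q_p)$ and
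\[
J_r=\pmat{\Z_p^\times}{p^r\Z_p}{p\Z_p}{\Z_p^\times}\quad(r\ge0),
\qquad \Iw=J_0,\qquad \alpha=\pmat p001.
\]
The group $J_r$ is conjugate to $\Gamma_0(p^{r+1})$.
A \emph{projective augmented module} $\Ht$ is a finitely generated
projective right $\cO[[\Iw]]$-module together with an extension of the
action to a continuous action of $G$. The dual $\Pi=(\Ht/\varpi)^\vee$ is
an admissible smooth representation of $G$ which is injective over $\Iw$.
Let $\T$ be a commutative $\F$-algebra of $G$-endomorphisms of $\Pi$.

Fix a character $\eps$ of the diagonal torus over $\F_p$ with values in
$\F^\times$, and inflate it to $\Iw$. A superscript $(H,\eps)$ denotes the
subspace on which $H\subseteq\Iw$ acts by $\eps$. The forms of level $r$
and the residual automorphic forms are
\[
V_r=\Pi^{(J_r,\eps)},\qquad \Sbar=\bigcup_{r\ge0}V_r;
\]
see \cite[Lemma 2.5]{Tr26}. Fix a maximal ideal $\m\subseteq\T$ with
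$\T/\m=\F$ and $\Sbar_\m\ne0$, where the subscript denotes the generalized
eigenspace. The completed local Hecke algebra is
\[
A_\m=\varprojlim_r\im\bigl(\T\to\End_\F(V_{r,\m})\bigr),
\]
and $\n_\m$ is its maximal ideal.

There are two degeneracy maps $V_r\to V_{r+1}$, the inclusion and
$\alpha$. For $0\ne f\in\Sbar_\m$, define the \emph{nilpotence index} and
the \emph{conductor} by
\[
\nu(f)=\min\{q:\m^qf=0\},\qquad
\cond(f)=\min\Bigl\{r:f\in\sum_{i\ge0}\alpha^iV_{r,\m}\Bigr\}.
\]
Since $\nu(\alpha f)=\nu(f)$, a lower bound for $\nu(f)$ has to involve the
conductor and not merely the level.

\subsection{Main results}

In the three theorems below, $p$ is an arbitrary prime. The first needs no
hypothesis on $\Pi[\m]$. It applies in particular to the ideal generated by
a single Hecke operator.

\begin{theorem}\label{thm:A}
Let $\fa\subseteq\n_\m$ be an ideal which is not nilpotent. Then, as
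$r\to\infty$,
\[
\min\{q:\fa^qV_{r,\m}=0\}\asymp p^{r/2}.
\]
\end{theorem}

Thus a nilpotence exponent is either bounded or of exact order $p^{r/2}$.
Write $Z_0\simeq\Z_p^\times$ for the group of scalar matrices in $\Iw$.
Condition (a) of the next theorem holds whenever $\Pi[\m]$ has finite
length, which is the hypothesis of \cite[Theorem 1.2]{Tr26}.

\begin{theorem}\label{thm:B}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] The $G$-representation $\Pi[\m]^{(Z_0,\eps)}$ has finite length.
\item[(b)] $\nu(f)\asymp p^{\cond(f)/2}$, uniformly for $0\ne f\in\Sbar_\m$.
\item[(c)] $\dim_\F V_r[\m]=O(r+1)$.
\item[(d)] $\liminf_{r\to\infty}p^{-r/2}\dim_\F V_r[\m]=0$.
\end{enumerate}
When they hold, we also have the following.
\begin{enumerate}
\item $A_\m$ is noetherian, and $\dim A_\m/\mathfrak p=2$ for every
associated prime $\mathfrak p$.
\item There are constants $c,C>0$ such that, for all $r\ge0$,
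\[
\n_\m^{\lceil Cp^{r/2}\rceil}\subseteq\Ann_{A_\m}(V_{r,\m})
\subseteq\n_\m^{\lfloor cp^{r/2}\rfloor}.
\]
\end{enumerate}
In particular, $\dim_\F A_\m/\n_\m^q\asymp q^2$, and the image of $\T$ in
$\End_\F(V_{r,\m})$ has dimension $\asymp p^r$ as $r\to\infty$.
\end{theorem}

The last theorem shows that no further ring-theoretic property of $A_\m$
follows from these hypotheses.

\begin{theorem}\label{thm:C}
Fix $\cO$ and $\eps$, and let $(\Ht,\T,\m)$ vary.
\begin{enumerate}
\item Up to topological isomorphism, the algebras $A_\m$ are exactly the
closed commutative local $\F$-subalgebras with residue field $\F$ of the
algebras $M_n(\F[[x,y]])$, $n\ge1$.
\item The algebras $A_\m$ for which $\Pi[\m]$ has finite length are exactly
the complete noetherian local $\F$-algebras $A$ with residue field $\F$
such that $\dim A/\mathfrak p=2$ for every associated prime $\mathfrak p$.
\end{enumerate}
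\end{theorem}

For example, without finite length, $A_\m$ can be a power series ring in any
number of variables, and it can fail to be noetherian
(Example \ref{ex:large}).

The proofs rest on Theorem \ref{thm:lowering}. It says that a form lying in
a subrepresentation of Loewy length $q$ arises from a level $r$ with
$p^r=O(q^2)$. To prove it, we spread the form along the standard apartment
of the tree. We measure the piece at each vertex by the power of an
augmentation ideal needed to kill it. The main estimate,
Proposition \ref{prop:estimate}, shows that each layer of the socle
filtration increases this degree by an \emph{additive} constant. All pieces
therefore have degree $O(q)$, and injectivity over $\Iw$ turns them into
translates of forms of level $2\log_pq+O(1)$.

The finiteness theorem of Pa\v{s}k\=unas and Tung \cite{PT21} then gives
two central operators $x,y$, and level lowering compares the level
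filtration with the $(x,y)$-adic filtration
(Proposition \ref{prop:comparison}). The three theorems follow from these
two results. Section \ref{sec:arith} records the consequences for modular
curves and definite quaternion algebras. Our results give exact orders of
magnitude; we do not determine the best constants.

\subsection{Notation and conventions}

Representations are smooth, over a finite extension $k$ of $\F$, and
$X^\vee$ is the dual of $X$. Implied constants may depend on
$\Ht,\T,\m,\eps$ and $\fa$, but not on $r$, $q$ or $f$. Let $Z$ be the
centre of $G$, and put $K=\GL_2(\Z_p)$ and $K_n=1+p^nM_2(\Z_p)$. Let $T_0$
be the diagonal subgroup of $K$, and put $T_n=T_0\cap K_n$ and
\[
u(z)=\smat1z01,\qquad \bar u(z)=\smat10z1,\qquad w_0=\smat0110.
\]
We write $\Z_p^\times=\mu\times U$, where $\mu$ is finite and
$U=1+2p\Z_p\simeq\Z_p$.

We use standard properties of a uniform pro-$p$ group $H$. If $\fj$ is the
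augmentation ideal of $k[[H]]$, then $\gr_\fj k[[H]]$ is the symmetric
algebra on $(H/H^p)\otimes_{\F_p} k$ \cite[Theorem 7.24]{DDMS99}.
Consequently $k[[H]]$ is a noetherian domain and $\fj$ has the Artin--Rees
property. Moreover, multiplicity in dimension $\delta$ is additive on
finitely generated modules of Gelfand--Kirillov dimension at most
$\delta$; see \cite{LvO96}.

\section{Level spaces and degree filtrations}\label{sec:setup}

We first arrange that the centre acts by a character. We then attach a
degree function to every vertex and edge of the standard apartment.

\subsection{Normalizing the centre}

\begin{definition}
A nonzero admissible $k$-representation $W$ of $G$ is \emph{normalized} if
the scalar matrix $p$ acts trivially, $Z_0$ acts by $\eps$, and
$W\otimes\eps^{-1}$ is an injective representation of $\Iw/Z_0$.
\end{definition}

For any representation $X$ of $G$, write $X_r=X^{(J_r,\eps)}$. The Iwahori
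decomposition gives, for $i\in\Z$,
\begin{equation}\label{eq:segment}
\alpha^iX_r=\{v\in X^{(T_0,\eps)}:
v\text{ is fixed by }u(p^{r+i})\text{ and }\bar u(p^{1-i})\}.
\end{equation}

\begin{lemma}\label{lem:normalize}
Put $W^\circ=\Pi_\m^{(Z_0,\eps)}$. The space
$W=(W^\circ\oplus W^\circ)\otimes_\F k$ has a normalized $G$-action which
commutes with $\T$ and satisfies
$\alpha^iW_r=(\alpha^iV_{r,\m})^{\oplus2}\otimes_\F k$ for all $i$ and $r$.
For this action, $W[\m]$ has finite length if and only if condition
\textup{(a)} of Theorem \ref{thm:B} holds.
\end{lemma}

\begin{proof}
The space $\Pi$ is a union of finite-dimensional $\T$-modules, so $\Pi_\m$
is a direct summand of it. Hence $\Pi_\m\otimes\eps^{-1}$ is injective over
$\Iw$, and its $Z_0$-invariants are injective over $\Iw/Z_0$.

We use a variant of the twist in \cite[Proposition 4.5]{Tr26}. Let $z$ be
the operator by which the scalar matrix $p$ acts, and put
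$\theta(v,v')=(zv',v)$. Then $\theta$ commutes with $G$ and $\T$, and
$\theta^2=z$. Let $g$ act on $W$ by $\theta^{-v_p(\det g)}g$. Now $p$ acts
trivially, and the action of $G^0=\ker(v_p\circ\det)$ is unchanged. With
\eqref{eq:segment}, this proves the first assertion.

An admissible representation of finite length has a finite endomorphism
ring, so some scalar $p^n$ with $n\ge1$ acts trivially on it. Since
$G^0p^{n\Z}$ is normal of finite index in $G$, it has finite length over
$G^0$. Finite length can therefore be tested on $G^0$, which gives the last
assertion.
\end{proof}

\begin{lemma}\label{lem:old}
For every representation $X$ of $G$ and $r\ge r_0\ge0$,
\[
X_r\cap\sum_{i\in\Z}\alpha^iX_{r_0}=\sum_{i=0}^{r-r_0}\alpha^iX_{r_0}.
\]
\end{lemma}

\begin{proof}
The inclusion $\supseteq$ follows from \eqref{eq:segment}. Let
$v=\sum_{i=a}^bv_i\in X_r$, with $v_i\in\alpha^iX_{r_0}$, $a\le0$ and
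$b\ge r-r_0$. If $a<0$, then $\bar u(p^{-a})$ fixes $v$ and every $v_i$
with $i>a$. It therefore fixes $v_a$, so $v_a\in\alpha^{a+1}X_{r_0}$. If
$b>r-r_0$, then likewise $u(p^{r_0+b-1})$ fixes $v_b$, so
$v_b\in\alpha^{b-1}X_{r_0}$. In either case the sum can be shortened.
\end{proof}

\subsection{Degrees along the apartment}

Fix $m\ge3$, to be taken large in Section \ref{sec:irreducible}. For
$\xi\in\frac12\Z$, put
\[
H_\xi=\pmat{1+p^m\Z_p}{p^{m+\lfloor\xi\rfloor}\Z_p}
{p^{m+\lfloor-\xi\rfloor}\Z_p}{1+p^m\Z_p}.
\]
Integers index the vertices of the apartment, and \emph{half-integers},
that is, elements of $\frac12+\Z$, index its edges. We have
\[
H_0=K_m,\qquad H_{\xi+1}=\alpha H_\xi\alpha^{-1},\qquad
H_{-\xi}=w_0H_\xi w_0,\qquad H_{1/2}=H_0H_1.
\]
Each $H_\xi$ is of the form $1+L$ for a lattice $L$ with
$L^2\subseteq p^2L$. It is therefore uniform, and $h\mapsto h-1$ identifies
$H_\xi/H_\xi^p$ with $L/pL$. All these groups contain
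\[
\gamma=\smat{1+p^m}001.
\]

Let $\fj_\xi$ be the augmentation ideal of $k[[H_\xi]]$. For a vector $v$
and $g\in H_\xi$, put
\[
\deg_\xi v=\min\{n\ge0:\fj_\xi^nv=0\},\qquad
\nil_gv=\min\{n\ge0:(g-1)^nv=0\}.
\]
Then $\nil_g\le\deg_\xi$, and $\deg_i\le\deg_{i\pm1/2}$ for $i\in\Z$. The
degree of a sum is at most the largest degree of a term. The vectors of
degree at most one are those fixed by $H_\xi$.

For $n\ge m$, the group $K_n$ consists of the $p^{n-m}$th powers in $K_m$,
and $\gr k[K_m/K_n]$ is generated by four commuting elements whose
$p^{n-m}$th powers vanish. Hence
\begin{equation}\label{eq:degree-level}
X[\fj_0^{p^{n-m}}]\subseteq X^{K_n}\subseteq X[\fj_0^{4p^{n-m}}].
\end{equation}
The next lemma is the conjugation argument of \cite[\S3]{Tr26}, in a form
that includes $p=2$.

\begin{lemma}\label{lem:upper}
Let $\fa$ be an ideal in a commutative ring acting on $X$ by
$G$-endomorphisms, and suppose that a power of $\fa$ kills $X^{K_m}$. There
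is a constant $C$ such that $\fa^q$ kills $X^{K_n}$ for $q\ge Cp^n$, and
kills $X_r$ for $q\ge Cp^{r/2}$.
\end{lemma}

\begin{proof}
If $\fa^bX^{K_m}=0$, then $\fa^b$ maps $X[\fj_0^{i+1}]$ into $X[\fj_0^i]$
for all $i\ge0$. The first claim follows from \eqref{eq:degree-level}. For
$s=\lfloor r/2\rfloor$, equation \eqref{eq:segment} gives
$\alpha^{-s}X_r\subseteq X^{K_{s+1}}$, which proves the second.
\end{proof}

Lifting a vector through an extension costs a bounded amount of degree. It
is essential that the bound depends only on the kernel.

\begin{lemma}\label{lem:lift}
Let $\Sigma$ be a finite set of admissible representations of $G$. There is
an integer $c_\Sigma\ge0$ with the following property. If $X'\subseteq X$
and $X'$ is a finite direct sum of members of $\Sigma$, then for each $\xi$,
every $\bar v\in X/X'$ has a lift $v\in X$ with
$\deg_\xi v\le\deg_\xi\bar v+c_\Sigma$.
\end{lemma}

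\begin{proof}
By translation we may take $\xi\in\{0,\frac12\}$. Put $\fj=\fj_\xi$. Embed
$\tau\in\Sigma$ in an admissible injective representation $I$ of $H_\xi$,
and put $P=I^\vee$ and $R=(I/\tau)^\vee\subseteq P$. The Artin--Rees
property gives $c$ with $R\cap P\fj^{n+c}\subseteq R\fj^n$ for all $n$.
Dually, $(I/\tau)[\fj^n]$ lies in the image of $I[\fj^{n+c}]$. Let
$c_\Sigma$ be the largest of these finitely many constants.

Taking direct sums gives an embedding $X'\subseteq I'$ with the same
property for $c_\Sigma$. Extend it to an $H_\xi$-map $X\to I'$. This
identifies $X$ with the fibre product of $I'$ and $X/X'$ over $I'/X'$, and
the lemma follows.
\end{proof}

\section{Irreducible representations on the tree}\label{sec:irreducible}

This section contains the estimates for one irreducible representation.
Let $\sigma$ be a determinant twist of $\Sym^ak^2$, with $0\le a\le p-1$,
regarded as a representation of $KZ$ on which $p$ acts trivially. Let
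$T_\sigma$ be the usual Hecke operator on $\cInd_{KZ}^G\sigma$. By
Barthel--Livn\'e \cite{BL94} and Breuil \cite{Br03}, for $\lambda\in k$ the
operator $T_\sigma-\lambda$ is injective and its cokernel has finite length.
We call the irreducible quotients of these cokernels \emph{standard}. By the
same references, an absolutely irreducible representation with a central
character that is trivial on $p$ becomes standard over a finite extension
of $k$. Fix a standard representation $\tau$.

\subsection{Half-trees}

Identify the vertex $u(z)\alpha^iKZ$ of the tree with the ball
$\beta=z+p^i\Z_p$. Let $D\subseteq\tau$ be the image of $\sigma$, and put
$D_\beta=u(z)\alpha^iD$. Define
\[
\tau^+=\sum_{\beta\subseteq\Z_p}D_\beta,\qquad
\tau^-=\sum_{\beta\not\subseteq\Z_p}D_\beta,\qquad
\tau^0=D+\sum_{\beta\subseteq\Z_p^\times}D_\beta,\qquad
F=\tau^+\cap\tau^-.
\]
The spaces $\tau^\pm$ correspond to the two sides of the edge fixed by
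$\Iw$. They are stable under $\Iw$ and are exchanged by $\smat01p0$. The
space $\tau^0$ corresponds to the vertices whose nearest point on the
apartment is the base vertex. It is stable under $T_0$ and $w_0$, and
\[
\tau^+=\sum_{i\ge0}\alpha^i\tau^0,\qquad
\tau^-=\sum_{i<0}\alpha^i\tau^0,\qquad
\tau=\bigcup_{i\ge0}\alpha^{-i}\tau^+.
\]

Half-tree spaces and their finiteness properties go back to Colmez
\cite{Co10}; see also \cite{Hu12}, and \cite{Mo13} for exact dimensions of
invariants. We include a proof of what we need, valid for all $p$. Put
$e=u(1)-1$.

\begin{lemma}\label{lem:half}
\begin{enumerate}
\item $F$ is finite-dimensional.
\item $(\tau^+)^\vee$ is finitely generated over $k[[e]]$.
\item $\dim_k\tau^{K_n}=O(p^n)$.
\item There is an integer $j\ge2$ such that, for all $i\ge0$, every vector
of $\tau^+$ fixed by $u(p^i)$ is fixed by $K_{i+j-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
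For (1), the kernel of $\cInd_{KZ}^G\sigma\to\tau$ is finitely generated.
It is thus spanned by relations whose supports have bounded diameter. Every
vector of $F$ is obtained by restricting a relation to the balls in $\Z_p$
and mapping the result to $\tau$. A relation supported on one side of the
edge contributes zero. The other spanning relations are supported in a fixed
finite set of vertices.

For (2), let $C_i$ be the part of $\cInd_{KZ}^G\sigma$ supported on the
balls $z+p^i\Z_p\subseteq\Z_p$. It is induced from $u(p^i\Z_p)$ to
$u(\Z_p)$, and $\sigma^{u(\Z_p)}$ is a line. Hence $e$ has one-dimensional
kernel and cokernel on $C_i$. For $i\ge1$, the operator $T_\sigma-\lambda$
maps $C_i$ to $C_{i-1}\oplus C_i\oplus C_{i+1}$. Its first component is
surjective. Indeed, in the formula for $T_\sigma$ \cite[\S2]{Br03}, the $p$
children of a vertex contribute the vectors $(zX+Y)^a$, $z\in\F_p$, and
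these span $\Sym^ak^2$.

Let $Q$ be the cokernel of the injection
$T_\sigma-\lambda:\bigoplus_{i\ge1}C_i\to\bigoplus_{i\ge0}C_i$. The map
$\bigoplus_{i=1}^nC_i\to\bigoplus_{i=0}^{n-1}C_i$ obtained by projection is
surjective, by triangularity. Modulo $e$ it is then bijective, as both sides
have dimension $n$. So $T_\sigma-\lambda$ is injective on the cokernels of
$e$. On the kernels of $e$, it embeds $\bigoplus_{i=1}^nC_i[e]$ in
$\bigoplus_{i=0}^{n+1}C_i[e]$ with codimension two. The snake lemma gives
$\dim Q[e]\le2$. Thus $Q^\vee$ is finitely generated over $k[[e]]$, and so
is its submodule $(\tau^+)^\vee$.

For (3), use $\tau/F=\tau^+/F\oplus\tau^-/F$. By (2), the vectors of
$\tau^+/F$ fixed by $u(p^n)$ form a space of dimension $O(p^n)$. By
symmetry, so do the vectors of $\tau^-/F$ fixed by $\bar u(p^n)$.

For (4), let $v\in\tau^+$ be fixed by $u(p^i)$, and write
\[
v=v'+\sum_{z=0}^{p^i-1}u(z)\alpha^iv_z,\qquad v_z\in\tau^+,
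\]
where $v'$ involves only balls in $\Z_p$ of radius greater than $p^{-i}$.
The vector $\alpha^{-i}u(-z)v$ is killed by $e$ and lies in $v_z+\tau^-$.
Hence $ev_z\in F$. By (1) and (2), the space $\{w\in\tau^+:ew\in F\}$ is
finite-dimensional. Choose $j$ so that $K_{j-1}$ fixes this space and $D$
pointwise. Then $K_{i+j-1}$ fixes every term of the sum.
\end{proof}

\subsection{Degree estimates}

Let $j$ be as in Lemma \ref{lem:half}(4). We say that $m$ is \emph{large for
$\tau$} if $m\ge j+1$ and $K_{m-1}$ fixes pointwise the finite-dimensional
space
\[
\sum_{0\le i\le j}\ \sum_{z\in\Z_p}u(z)\alpha^i(D+F).
\]
Assume this from now on. The groups $H_0$ and $H_{1/2}$ lie in $K_{m-1}$,
so they preserve the spaces $u(z)\alpha^i\tau^\pm$ for these $i$ and $z$.

The next lemma says that, on suitable parts of the tree, one group element
suffices to compute the degree.

\begin{lemma}\label{lem:elliptic}
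\begin{enumerate}
\item If $v\in\alpha\tau^+$, then $\deg_{1/2}v\le\nil_{u(p^m)}v+1$.
\item If $v\in\tau^0$, then $\deg_0v\le\nil_\gamma v+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi\in\{0,\frac12\}$, and put $H=H_\xi$, $\fj=\fj_\xi$ and
$Y=\alpha^j\tau^+$. A vector $v\in Y[\fj^2]$ is fixed by $u(p^{m+1})$. So
$\alpha^{-j}v$ is fixed by $u(p^{m+1-j})$, and hence by $K_m$, by
Lemma \ref{lem:half}(4). Thus $v$ is fixed by $H_j$. In particular, the
lower triangular elements of $H$ act trivially on $Y[\fj^2]$.

Let $g\in H$ have upper right entry of valuation exactly $m$. Complete it to
a basis of $H/H^p$ by lower triangular elements $h_1,h_2,h_3$. Suppose that
$v\in Y$ has degree $n+1\ge2$. Since $\gr k[[H]]$ is commutative,
\[
0\ne\fj^nv=k(g-1)^nv+\sum_{l=1}^3(h_l-1)\fj^{n-1}v.
\]
The last sum vanishes, because $\fj^{n-1}v\subseteq Y[\fj^2]$. It follows
that $\deg_\xi=\nil_g$ on $Y$.

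In case (1), take $\xi=\frac12$, $g=u(p^m)$ and $z\in p\Z_p$. In case (2),
take $\xi=0$, $g=\gamma$ and $z\in\Z_p^\times$. In both cases $u(z)$
normalizes $H$, and the upper right entry of $u(-z)gu(z)$ has valuation
$m$. Therefore $\deg_\xi=\nil_g$ on $u(z)Y$.

Write the given vector as $v=v'+\sum_zv_z$, where $z$ runs through the
relevant classes modulo $p^j$, $v_z\in u(z)Y$, and $v'$ involves only balls
in $\Z_p$ of radius greater than $p^{-j}$. Then $v'$ is fixed by $H$, and
$v-v_z\in u(z)\alpha^j\tau^-$. If $(g-1)^nv=0$, then $(g-1)^nv_z$ lies in
$u(z)\alpha^jF$ and is fixed by $g$. Hence $\deg_\xi v_z\le n+1$ for all
$z$.
\end{proof}

For a half-integer $\xi$, put $\tau^{>\xi}=\sum_{i>\xi}\alpha^i\tau^0$ and
$\tau^{<\xi}=\sum_{i<\xi}\alpha^i\tau^0$. Their intersection is
$\alpha^{\xi+1/2}F$, which is fixed pointwise by $H_\xi$.

\begin{lemma}\label{lem:tail}
Let $v=v^<+v^>$, with $v^<\in\tau^{<\xi}$ and $v^>\in\tau^{>\xi}$, and let
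$i\in\Z$. Then
\[
\deg_\xi v^>\le\deg_iv+2\quad\text{if }i<\xi,\qquad
\deg_\xi v^<\le\deg_iv+2\quad\text{if }i>\xi.
\]
\end{lemma}

\begin{proof}
Applying $w_0$ and a power of $\alpha$, we may assume $\xi=\frac12$ and
$i\le0$. Then $g=u(p^m)$ lies in $H_i$ and preserves $\alpha\tau^\pm$. For
$n=\deg_iv$, we get $(g-1)^nv^>=-(g-1)^nv^<\in\alpha F$. Thus
$\nil_gv^>\le n+1$, and Lemma \ref{lem:elliptic}(1) applies.
\end{proof}

We can now prove the main estimate. All sums over $i\in\Z$ have finitely
many nonzero terms.

\begin{proposition}\label{prop:estimate}
Let $w\in\tau$, and suppose that $(\gamma-1)w=\sum_ic_i$ with
$\deg_ic_i\le n$ for all $i$. Then $w=\sum_iw_i$, where
\[
\deg_iw_i\le n+4,\qquad
\deg_\xi\sum_{l>\xi}\bigl((\gamma-1)w_l-c_l\bigr)\le n+2
\]
for all integers $i$ and half-integers $\xi$.
\end{proposition}

\begin{proof}
Take any decomposition with $w_i\in\alpha^i\tau^0$, and let $s_\xi$ be the
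sum in the statement. For a given $\xi$, write $c_i=c_i^<+c_i^>$ as in
Lemma \ref{lem:tail}. Then
\begin{align*}
s_\xi+\sum_{i>\xi}c_i^<-\sum_{i<\xi}c_i^>
&=\sum_{i>\xi}(\gamma-1)w_i-\sum_ic_i^>\\
&=\sum_ic_i^<-\sum_{i<\xi}(\gamma-1)w_i.
\end{align*}
This vector lies in $\tau^{>\xi}\cap\tau^{<\xi}$, so it has degree at most
one at $\xi$. Lemma \ref{lem:tail} bounds the degrees of the two sums on the
left by $n+2$. Hence $\deg_\xi s_\xi\le n+2$.

It follows that $(\gamma-1)w_i=c_i+s_{i-1/2}-s_{i+1/2}$ has degree at most
$n+2$ at $i$. Since $\gamma\in H_i$, we get $\nil_\gamma w_i\le n+3$. Now
apply Lemma \ref{lem:elliptic}(2) to $\alpha^{-i}w_i$.
\end{proof}

\subsection{Eigenvectors for the torus}

We also need to know that the eigenvectors for $T_0$ detect every
infinite-dimensional constituent.

\begin{lemma}\label{lem:torus}
Let $X$ have finite length and standard constituents, and suppose that
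$Z_0$ acts on it by $\eps$.
\begin{enumerate}
\item $H^1(T_0/Z_0,X\otimes\eps^{-1})$ is finite-dimensional.
\item If $X^{(T_0,\eps)}$ is finite-dimensional, then so is $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The long exact sequence reduces (1) to the case $X=\tau$. Given (1), it does
the same for (2). Identify $T_0/Z_0$ with $\Z_p^\times=\mu\times U$ through
the matrices $\smat a001$. Put $Y=\tau^+\otimes\eps^{-1}$ and $L=Y^\vee$.
Then $L$ is a finite $k[[e]]$-module, and $\Z_p^\times$ acts on it
semilinearly for the faithful action $1+e\mapsto(1+e)^a$. The fixed field of
$U$ in $k((e))$ is $k$, since otherwise $k((e))$ would be finite over it.

Let $\Delta\subseteq\mu$ be a subgroup. The module $H_1(\Delta,L)$ is finite
over the discrete valuation ring $k[[e]]^\Delta$, and is torsion by Galois
descent. So its dual $H^1(\Delta,Y)$ is finite-dimensional. The dual of
$H^1(U,Y^\Delta)$ is $(L_\Delta)^U$. This is also finite-dimensional: the
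torsion of $L_\Delta$ is finite, and $k$-linearly independent $U$-invariant
vectors in its generic fibre are linearly independent over $k((e))^\Delta$.
Taking $\Delta=\mu$ and using inflation--restriction, we find that
$H^1(\Z_p^\times,Y)$ is finite-dimensional. Since $\tau\otimes\eps^{-1}$ is
the increasing union of the isomorphic modules $\alpha^{-i}Y$, this proves
(1).

For (2), let $\Delta$ be the prime-to-$p$ part of $\mu$, and put
$Y'=Y^\Delta$. Since $\mu/\Delta$ is a $p$-group, the hypothesis implies
that $(Y')^U$ is finite-dimensional. Let $\gamma_0$ generate $U$. Then
$\gamma_0-1$ has finite-dimensional kernel and cokernel on $Y'$, and it has
the same index on the isomorphic submodule $\alpha Y'$. Its index on
$Y'/\alpha Y'$ is therefore zero. This means that $(Y'/\alpha Y')^\vee$ is a
finite $k[[U]]$-module of rank zero, so it is finite-dimensional.

On the other hand, if $L$ has rank $\rho$ over $k[[e]]$, then
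$(Y/\alpha Y)^\vee$ has rank $(p-1)\rho$ over $k[[e^p]]$. By Galois descent,
its $\Delta$-coinvariants $(Y'/\alpha Y')^\vee$ have the same rank over
$k[[e^p]]^\Delta$. Hence $\rho=0$. Thus $\tau^+$ is finite-dimensional, and
so is the increasing union $\tau=\bigcup_i\alpha^{-i}\tau^+$.
\end{proof}

\section{Level lowering}\label{sec:lowering}

Fix a finite set $\Sigma$ of standard representations, and take $m$ large
for all of them. In this section $X$ has finite length, and its constituents
lie in $\Sigma$. Recall that its \emph{Loewy length} is the length of its
socle filtration. We first iterate Proposition \ref{prop:estimate} along this
filtration. Put $C_\Sigma=c_\Sigma+4$, with $c_\Sigma$ as in
Lemma \ref{lem:lift}.

\begin{proposition}\label{prop:spread}
Suppose that $X$ has Loewy length at most $q$, and let $v\in X$ be fixed by
$\gamma$. Then $v=\sum_iv_i$, where
\[
\deg_iv_i\le C_\Sigma q,\qquad
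\deg_\xi\sum_{l>\xi}(\gamma-1)v_l\le C_\Sigma q
\]
for all integers $i$ and half-integers $\xi$.
\end{proposition}

\begin{proof}
We use induction on $q$, the case $q=0$ being trivial. Let $X'$ be the socle
of $X$. Decompose the image of $v$ in $X/X'$ as $\sum_i\bar v_i$ by the
induction hypothesis, and put $\bar s_\xi=\sum_{i>\xi}(\gamma-1)\bar v_i$.
Almost all $\bar s_\xi$ vanish, because $\gamma v=v$. Put
$n=C_\Sigma(q-1)+c_\Sigma$. By Lemma \ref{lem:lift}, there are lifts
$\tilde v_i,\tilde s_\xi\in X$, almost all zero, with
$\deg_i\tilde v_i\le n$ and $\deg_\xi\tilde s_\xi\le n$.

The vectors
\[
w=v-\sum_i\tilde v_i,\qquad
c_i=\tilde s_{i-1/2}-\tilde s_{i+1/2}-(\gamma-1)\tilde v_i
\]
lie in $X'$. They satisfy $(\gamma-1)w=\sum_ic_i$ and $\deg_ic_i\le n$.
Apply Proposition \ref{prop:estimate} in each irreducible summand of $X'$ to
write $w=\sum_iw_i$, and put $v_i=\tilde v_i+w_i$. Then
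$\deg_iv_i\le n+4=C_\Sigma q$. Moreover,
\[
\sum_{i>\xi}(\gamma-1)v_i
=\tilde s_\xi+\sum_{i>\xi}\bigl((\gamma-1)w_i-c_i\bigr)
\]
has degree at most $n+2$ at $\xi$.
\end{proof}

The pieces $v_i$ need not be eigenvectors for $T_0$. We correct them inside
a normalized representation.

\begin{theorem}\label{thm:lowering}
There is a constant $C$, depending only on $\Sigma$, with the following
property. Let $W$ be normalized, and let $X\subseteq W$ have finite length,
constituents in $\Sigma$, and Loewy length at most $q$. If $p^{r/2}\ge Cq$,
then
\[
X^{(T_0,\eps)}\subseteq\sum_{i\in\Z}\alpha^iW_r.
\]
\end{theorem}

\begin{proof}
We may assume $q\ge1$. Take $C=p^{m+1}C_\Sigma$ and $n=\lfloor r/2\rfloor$,
so that $p^{n-m}\ge C_\Sigma q$. Let $v\in X^{(T_0,\eps)}$.
Proposition \ref{prop:spread} and \eqref{eq:degree-level} give
$v=\sum_iv_i$ with $v_i\in\alpha^iW^{K_n}$.

Put $a_i=\sum_{l\ge i}v_l$. This vector is fixed by $T_n$ and
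$\bar u(p^{n-i}\Z_p)$, while $v-a_i$ is fixed by $u(p^{n+i}\Z_p)$. For
$t\in T_0$, the vector
\[
(\eps(t)^{-1}t-1)a_i=-(\eps(t)^{-1}t-1)(v-a_i)
\]
is therefore fixed by all three groups, and these generate
$\alpha^iK_n\alpha^{-i}$. We obtain a cocycle of $T_0/Z_0T_n$ with values in
$\alpha^iW^{K_n}\otimes\eps^{-1}$.

The module $W^{K_n}\otimes\eps^{-1}$ is injective over the finite group
$\Iw/Z_0K_n$, and hence over its subgroup $T_0/Z_0T_n$. Since $\alpha$
commutes with $T_0$, the cocycle is a coboundary. So there is
$b_i\in\alpha^iW^{K_n}$ with $a_i-b_i\in W^{(T_0,\eps)}$. For large $|i|$ we
have $a_i\in\{0,v\}$, and we take $b_i=0$. Now $v$ is the sum of the vectors
\[
(a_i-b_i)-(a_{i+1}-b_{i+1})=v_i-b_i+b_{i+1}.
\]
The $i$th of these lies in $W^{(T_0,\eps)}$ and is fixed by $u(p^{n+i+1})$
and $\bar u(p^{n-i})$. By \eqref{eq:segment}, it belongs to
$\alpha^{i+1-n}W_{2n}\subseteq\alpha^{i+1-n}W_r$.
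\end{proof}

\section{Dimension and structure of the Hecke algebra}\label{sec:structure}

We now prove the three main theorems. We construct two central operators,
compare the ideal they generate with the annihilators of the level spaces,
and transfer the result to $A_\m$.

\subsection{Two central parameters}\label{sec:parameters}

Let $W$ be any normalized representation. It is locally of finite length by
\cite[Theorem 2.3.8]{Em10}. Its socle has finite length, since $W^{K_1}$ is
finite-dimensional. We use the following theorem, which holds for all $p$
and extends results of Pa\v{s}k\=unas \cite{Pa13}.

\begin{theorem}[{\cite[Theorem 1.1, Corollary 1.5 and \S4.1]{PT21}}]
\label{thm:PT}
The category of locally finite smooth $\cO$-torsion representations of $G$
with a fixed central character is a product of blocks. After a finite
extension of coefficients, a given block splits into finitely many blocks
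$\mathfrak B$ with the following properties.
\begin{enumerate}
\item $\mathfrak B$ has finitely many irreducible objects, and they are
absolutely irreducible.
\item The centre $Z_{\mathfrak B}$ of $\mathfrak B$ is a complete noetherian
local ring with the same residue field as the coefficient ring.
\item The endomorphism ring of the sum of the injective envelopes of the
irreducible objects is finite over $Z_{\mathfrak B}$.
\end{enumerate}
\end{theorem}

We apply this with the Teichm\"uller lift of the central character of $W$.
Only finitely many blocks meet $W$. Enlarge $k$ so that they are as in the
theorem, and so that the set $\Sigma$ of their irreducible objects consists
of standard representations. Let $\cJ$ be the sum of the injective envelopes
of the members of $\Sigma$. Put $\cZ=\prod_{\mathfrak B}Z_{\mathfrak B}/\varpi$.
Its Jacobson radical $\fz$ kills each member of $\Sigma$, so it acts locally
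nilpotently on $W$.

Every subquotient $X$ of $W$ is admissible. Put
\[
M(X)=\Hom_G(X,\cJ).
\]
This contravariant functor is exact and faithful, and $\dim_kM(X)$ is the
length of $X$. Since $X$ embeds in a finite power of $\cJ$, the
$\cZ$-module $M(X)$ is finitely generated. Let $d(X)$ be its Krull
dimension. For $G$-endomorphisms $a,a_1,\dots,a_l$ of $X$, exactness gives
\begin{equation}\label{eq:exact}
M(X[a_1,\dots,a_l])=M(X)\Big/\sum_ia_iM(X),\qquad M(X/aX)=M(X)[a].
\end{equation}

The next two statements are versions of the dimension counts in
\cite{GN22,Hu21,Pa22,Pan22}. We give proofs that cover every block and
every prime.

\begin{lemma}\label{lem:dimension}
For every nonzero subquotient $X$ of $W$, we have
\[
\dim_kX^{K_n}=O(p^{n(d(X)+1)}),\qquad d(X)\le2.
\]
\end{lemma}

\begin{proof}
Write $d=d(X)$. By Lemma \ref{lem:upper}, $X^{K_n}\subseteq X[\fz^q]$ for
some $q=O(p^n)$. This representation has length $O(p^{nd})$ by
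\eqref{eq:exact}. Lemma \ref{lem:half}(3) now gives the first assertion.

Let $\delta(X)$ be the Gelfand--Kirillov dimension of $X^\vee$ over
$k[[K_m]]$. It is at most three, since $Z\cap K_m$ acts trivially. We show
by induction that $d\ge1$ implies $\delta(X)\ge d+1$. Choose $z\in\fz$
outside the primes of dimension $d$ in the support of $M(X)$. Replace $X$ by
$z^iX$ with $i$ large. This preserves $d$, does not increase $\delta$, and
makes $z$ injective on $M(X)$. Then $d(X[z])=d-1$. Also $z$ is surjective on
$X$, so additivity of multiplicities gives $\delta(X[z])<\delta(X)$. For
$d\ge2$, this completes the induction step.

For $d=1$, we must show that $X[z]$ is infinite-dimensional. Otherwise
$X=\bigcup_iX[z^i]$ is a union of finite-dimensional smooth representations,
so $\SL_2(\Q_p)$ acts trivially on it. As $X$ is admissible with a central
character, it is then finite-dimensional. This contradicts $d=1$.
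\end{proof}

\begin{proposition}\label{prop:parameters}
There are $x,y\in\fz$ such that $M=M(W)$ is a nonzero finite torsion-free
module over the formal power series ring $S=\F[[x,y]]$.
\end{proposition}

\begin{proof}
Let $\bar K_n$ be the image of $K_n$ in $G/Z$. If $Y$ is a nonzero quotient
of $W$, then $Y^\vee$ is a nonzero submodule of the free
$k[[\bar K_m]]$-module $W^\vee$. It contains a copy of the domain
$k[[\bar K_m]]$, so its rank over $k[[\bar K_n]]$ is at least $p^{3(n-m)}$.
Its minimal number of generators is $\dim_kY^{K_n}$. Hence
$\dim_kY^{K_n}\ge p^{3(n-m)}$, and Lemma \ref{lem:dimension} gives $d(Y)=2$.

In particular $d(W)=2$. Take a system of parameters $x,y\in\fz$ for $M$.
Then $M$ is finite over $S$. For $0\ne s\in S$, the module $M(W/sW)=M[s]$ is
finite over $S/s$, so it has dimension at most one. By the first paragraph,
it is zero.
\end{proof}

Put $\fs=(x,y)\subseteq S$ and $\cE=\End_{k[G]}(W)$. The ring $S$ is central
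in $\cE$, and $\cE^{\mathrm{op}}$ embeds in $\End_S(M)$. Thus $\cE$ is
finite and torsion-free over $S$. The representation $W[\fs]$ has finite
length, and $W[\fs^{i+1}]/W[\fs^i]$ embeds in $W[\fs]^{\oplus(i+1)}$. So
$W[\fs^q]$ has finite length and Loewy length $O(q)$.
Theorem \ref{thm:lowering} gives a constant $C_0$ such that
\begin{equation}\label{eq:lowering}
W[\fs^q]^{(T_0,\eps)}\subseteq\sum_{i\in\Z}\alpha^iW_r
\qquad\text{whenever }p^{r/2}\ge C_0q.
\end{equation}

\subsection{Annihilators of the level spaces}

\begin{proposition}\label{prop:comparison}
Let $\cI_r\subseteq\cE$ be the annihilator of $W_r$. There are $c,C>0$ such
that, for all $r\ge0$,
\[
\fs^{\lceil Cp^{r/2}\rceil}\cE\subseteq\cI_r\subseteq
\fs^{\lfloor cp^{r/2}\rfloor}\cE.
\]
\end{proposition}

\begin{proof}
The first inclusion is Lemma \ref{lem:upper}. For the second, let
$a\in\cI_r$, and put $q=\lfloor p^{r/2}/C_0\rfloor$ and $X=W[\fs^q]$. By
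\eqref{eq:lowering}, $a$ kills $X^{(T_0,\eps)}$. The exact sequence
$0\to X[a]\to X\to aX\to0$ therefore gives an injection
\[
(aX)^{(T_0,\eps)}\hookrightarrow H^1(T_0/Z_0,X[a]\otimes\eps^{-1}).
\]
By both parts of Lemma \ref{lem:torus}, $aX$ is finite-dimensional. It thus
lies in $W^{\SL_2(\Q_p)}$. The latter space is finite-dimensional, so it is
killed by a fixed power $x^b$. Hence $x^ba$ kills $X$, which by
\eqref{eq:exact} means that $x^baM\subseteq\fs^qM$.

Choose generators $\phi_1,\dots,\phi_l$ of $M$ over $S$. The $S$-linear map
\[
\cE\longrightarrow M^{\oplus l},\qquad
a'\longmapsto(x^ba'\phi_1,\dots,x^ba'\phi_l),
\]
is injective, because $M$ is torsion-free. The Artin--Rees lemma gives a
constant $b'$ such that $a\in\fs^{q-b'}\cE$ whenever $q\ge b'$. This proves
the second inclusion for sufficiently small $c$.
\end{proof}

Now take $W$ as in Lemma \ref{lem:normalize}. The image of $\T$ in
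$\End_\F(V_{r,\m})$ is isomorphic to its image in $\cE/\cI_r$. By
Proposition \ref{prop:comparison},
\begin{equation}\label{eq:closure}
A_\m\text{ is the $\fs$-adic closure of the image of $\T$ in }\cE.
\end{equation}
Let $B\subseteq\cE$ be the $S$-algebra generated by $A_\m$. It is
commutative, and it is finite and torsion-free over $S$. Its ideals are
closed, so $\m B=\n_\m B$. After decreasing $c$, the Artin--Rees lemma gives
\begin{equation}\label{eq:B}
B\cap\cI_r\subseteq\fs^{\lfloor cp^{r/2}\rfloor}B.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The ideals $\m$ and $\n_\m$ have the same image on $V_{r,\m}$, so
Lemma \ref{lem:upper} gives the upper bound.

Since $B$ is noetherian and $\fa B$ is not nilpotent, some $a\in\fa$ is not
nilpotent. An integral equation for $a$ over $S$ can be written as
$sa^h=ta^{h+1}$, with $h\ge0$, $0\ne s\in S$ and $t\in B$. Then
$s^qa^h=t^qa^{h+q}$ for all $q$. As $\cE$ is torsion-free, there is an
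$S$-linear map $\psi:\cE\to S$ with $\psi(a^h)\ne0$. If $\fa^qV_{r,\m}=0$,
then $s^qa^h\in\cI_r$. Proposition \ref{prop:comparison} gives
\[
q\ord(s)+\ord\psi(a^h)\ge\lfloor cp^{r/2}\rfloor,
\]
where $\ord$ is the $\fs$-adic order on $S$. This is the lower bound.
\end{proof}

\subsection{The finite-length case}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We have $M(W[\m])=M/\m M$, and $M$ is a faithful finite $B$-module. By
Lemma \ref{lem:normalize}, condition (a) therefore holds if and only if
$B/\m B$ is finite-dimensional. In any case, Lemma \ref{lem:upper} and
\eqref{eq:B} show that a power of $\m B$ lies in $\fs B$. Thus (a) is
equivalent to
\begin{equation}\label{eq:radical}
\sqrt{\m B}=\sqrt{\fs B}.
\end{equation}

Assume (a), and let $0\ne f\in\Sbar_\m$. Since $\alpha$ commutes with $\T$,
Lemma \ref{lem:upper} gives $\nu(f)=O(p^{\cond(f)/2})$. Choose $b$ with
$\fs^b\subseteq\m B$. Then $(f,0)\in W[\fs^{b\nu(f)}]$. By
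\eqref{eq:lowering} and Lemmas \ref{lem:normalize} and \ref{lem:old}, we
have $\cond(f)\le r$ as soon as $p^{r/2}\ge C_0b\nu(f)$. This proves (b).

If (b) holds, the conductors of the eigenforms are bounded by some $r_0$.
Lemma \ref{lem:old} gives $\dim V_r[\m]\le(r-r_0+1)\dim V_{r_0}$ for
$r\ge r_0$, which is (c). Clearly (c) implies (d).

Suppose that (a) fails, and put $\bar B=B/\m B$. Then $\fs\bar B$ is not
nilpotent, so its powers strictly decrease by Nakayama's lemma. Let
$L=W_r^\vee$ and $l=\dim_\F L/\m L=2[k:\F]\dim_\F V_r[\m]$. A composition
series shows that the Fitting ideal of $L/\m L$ over $\bar B$ contains
$\fs^l\bar B$. This Fitting ideal is the image of the Fitting ideal of $L$
over $B$, which lies in $\Ann_B(L)=B\cap\cI_r$. By \eqref{eq:B}, we get
$l\ge\lfloor cp^{r/2}\rfloor$ for every $r$. So (d) fails, and the four
conditions are equivalent.

Assume now that they hold. Choose $a_1,\dots,a_l\in\m$ generating $\m B$. By
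\eqref{eq:radical}, $B$ is complete for the $\m B$-adic topology, so it is
finite over the image of the map $\F[[X_1,\dots,X_l]]\to A_\m$ sending $X_i$
to $a_i$. Hence $A_\m$ is a complete noetherian local ring, and $B$ is
finite over it. An associated prime $\mathfrak p$ of $A_\m\subseteq B$ is
the contraction of an associated prime $\mathfrak P$ of $B$. We have
$\mathfrak P\cap S=0$, because $B$ is torsion-free. Therefore
\[
\dim A_\m/\mathfrak p=\dim B/\mathfrak P=\dim S=2,
\]
which proves (1).

The first inclusion in (2) is Lemma \ref{lem:upper}. The second follows from
\eqref{eq:B}, the inclusion $\fs^b\subseteq\n_\m B$, and the Artin--Rees
lemma for the $A_\m$-modules $A_\m\subseteq B$. The final assertions follow
from (1), (2) and the Hilbert--Samuel polynomial.
\end{proof}

\subsection{The algebras that occur}

To realize a given algebra, we need one projective augmented module on which
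the two parameters act.

\begin{lemma}\label{lem:model}
There is a projective augmented module whose smooth dual $\Pi$ has two
commuting, locally nilpotent $G$-endomorphisms $x,y$ such that $\F[[x,y]]$
acts faithfully on $\Sbar$ and $\Pi^{(Z_0,\eps)}[x,y]$ has finite length.
\end{lemma}

\begin{proof}
Put $G'=G/p^\Z U$, where $p^\Z U\subseteq Z$. Choose a torsion-free
cocompact lattice $\Lambda$ in $G/Z$, for example from a definite quaternion
algebra. It acts freely on the tree, so it is a free group and lifts to
$G'$. Let $G$ act on the compact space
$\Omega=(\Lambda\backslash G')\times U$ by right translation on the first
factor, and through the $U$-component of the determinant on the second. Then
$\Iw$ acts freely with open orbits. If $\cO'/\cO$ is unramified with residue
field $k$, it follows that $\Ht=\cO'[[\Omega]]$ is finite free over
$\cO[[\Iw]]$. Its smooth dual is
\[
\Pi=\Pi'\otimes_kC^\infty(U,k),\qquad
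\Pi'=C^\infty(\Lambda\backslash G',k).
\]

The representation $W=(\Pi')^{(Z_0,\eps)}$ is normalized. For large $k$,
Section \ref{sec:parameters} provides $x,y$ such that $W[x,y]$ has finite
length. By Propositions \ref{prop:parameters} and \ref{prop:comparison},
$\F[[x,y]]$ acts faithfully on $\bigcup_rW_r$. Both properties survive if we
replace $x,y$ by their squares. Since
$\Pi^{(Z_0,\eps)}=W\otimes_kC^\infty(U/U^2,k)$, it suffices to extend $x,y$,
or their squares, to commuting locally nilpotent endomorphisms of $\Pi'$.
For odd $p$, the space $W$ is a direct summand of $\Pi'$, and we extend by
zero.

Let $p=2$. Write $\eta=[-1]-1\in k[\mu]$, so that $\eta^2=0$ and
$W=\Pi'[\eta]$. Embed $\Pi'$ in an injective cogenerator $I$ of the category
of locally finite $k$-representations of $G'$. The element $x$, extended by
zero to the other blocks, acts on $I[\eta]$ and commutes with all its
$G$-endomorphisms. Extend it to $\tilde x\in\End_G(I)$. For any
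$\phi\in\End_G(I)$, the commutator $[\tilde x,\phi]$ kills $I[\eta]$. By
injectivity it equals $\phi'\eta$ for some $\phi'\in\End_G(I)$. Hence
\[
[\tilde x^2,\phi]=[\tilde x,[\tilde x,\phi]]=[\tilde x,\phi']\eta=0,
\]
because $\eta I\subseteq I[\eta]$. So $\tilde x^2$ is central in
$\End_G(I)$. It preserves $\Pi'$, which is an intersection of kernels of
endomorphisms of $I$. It is locally nilpotent on $\Pi'$, since $\eta$ embeds
$\Pi'/W$ in $W$. The same construction applies to $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
A finite torsion-free module over $S=\F[[x,y]]$ embeds in its double dual,
which is free because $S$ is regular local of dimension two. Applying this
to $M$ and using \eqref{eq:closure}, we obtain a continuous embedding of the
compact algebra $A_\m$ in some $M_n(S)$. Together with
Theorem \ref{thm:B}(1), this shows that the stated conditions are necessary.

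Conversely, let $A\subseteq M_n(S)$ be as in (1), and take $\Pi$ from
Lemma \ref{lem:model}. Let $\T$ be the algebra of endomorphisms of
$\Pi^{\oplus n}$ generated by $A$ and $Z_0$. On $\Sbar^{\oplus n}$, the
algebra $A$ acts faithfully and $Z_0$ acts by scalars. Thus the image of
$\T$ there is $A$. Let $\m$ be the inverse image of the maximal ideal of
$A$. On each level space, $A$ acts continuously through a finite local
quotient. The map $A\to A_\m$ is therefore continuous and injective, with
dense image. By compactness it is a topological isomorphism. This proves
(1).

Let $A$ be as in (2). By Cohen's structure theorem, it is finite over a
subring $S=\F[[x,y]]$. The condition on associated primes says that it is
torsion-free over $S$. Its action on its double dual makes it an
$S$-subalgebra of some $M_n(S)$. In the construction above, $\m$ then
contains $x$, $y$, and $z-\eps(z)$ for all $z\in Z_0$. Hence
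$\Pi^{\oplus n}[\m]$ has finite length, by Lemma \ref{lem:model}.
\end{proof}

\begin{example}\label{ex:large}
As in Osgood's classical example, choose $g_1,\dots,g_d\in\F[[y]]$
algebraically independent over $\F$. The map
\[
\F[[X_1,\dots,X_d]]\longrightarrow\F[[x,y]],\qquad X_i\longmapsto xg_i,
\]
is injective, as one sees by comparing coefficients of powers of $x$. Its
image is compact, hence closed. So power series rings of every dimension
occur as $A_\m$. The ring $\F+x\F[[x,y]]$, which is not noetherian, also
occurs. In particular, noetherianness of $A_\m$ cannot replace condition (a)
in the upper bound for the dimension.
\end{example}

\section{Applications to modular curves and quaternion algebras}
\label{sec:arith}

We return to the two arithmetic modules of
\cite[Examples 2.13 and 2.14]{Tr26}, with a fixed tame level $K^p$. For
modular curves, $V_{r,\m}$ is the localized first cohomology modulo $p$ at
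level $K^pJ_r$ with character $\eps$. For a definite quaternion algebra, it
is the corresponding space of $\F$-valued automorphic forms.

\begin{corollary}\label{cor:arith}
Suppose that $\Sbar_\m\ne0$ and that one of the following holds.
\begin{enumerate}
\item \textup{(Modular curves.)} We have $p\ge5$, the residual Galois
representation $\bar\rho_\m$ is absolutely irreducible, and its restriction
to $G_{\Q_p}$ is not, over $\overline\F$, a twist of $\smat1*01$ or of
$\smat1*0\omega$. Here $\omega$ is the mod $p$ cyclotomic character, and the
split cases are also excluded.
\item \textup{(Definite quaternion algebras.)} The prime $p$ and the ideal
$\m$ are arbitrary, the algebra is split at $p$, the level $K^p\Iw$ is neat,
and $\dim_\F V_r[\m]=o(p^{r/2})$ along some infinite sequence of levels.
\end{enumerate}
Then $A_\m$ is noetherian and equidimensional of dimension two, with no
embedded primes. There is a constant $C$ such that, for all $q\ge1$,
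\[
V_r[\m^q]\subseteq\sum_{i=0}^{r-r_0}\alpha^iV_{r_0,\m}
\qquad\text{whenever }r\ge r_0\text{ and }p^{r_0}\ge Cq^2.
\]
The function $Cq^2$ cannot be replaced by one that is $o(q^2)$.
\end{corollary}

\begin{proof}
In case (1), $\Pi[\m]$ has finite length by \cite[Proposition 5.5]{Tr26},
which rests on Emerton's local--global compatibility \cite{Em11}. In case
(2), condition (d) of Theorem \ref{thm:B} holds. That theorem gives the
structure of $A_\m$, and condition (b) together with Lemma \ref{lem:old}
gives the inclusion. Finally, $\n_\m$ is not nilpotent, so $\nu(f)$ is
unbounded. By (b), a form with $\nu(f)=q$ has $p^{\cond(f)}\asymp q^2$. This
proves the last assertion.
\end{proof}

\begin{remark}
In \cite[Corollary 1.3]{Tr26}, the dimension is determined only when
$\bar\rho_\m$ is unobstructed and the tame central characters satisfy a
further condition. Neither assumption is used here. More generally, by
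\cite[Theorem 1.3]{PT21}, condition (a) holds whenever the action of the
local pseudo-deformation ring through the centre of the block is by Hecke
operators. For compatibility theorems of this kind, including residually
reducible cases, see \cite[Theorem 3.5.5]{Pan22} and \cite[\S3]{Zh25}.
\end{remark}

\end{document}
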